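\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\sgn}{sgn}

\title[Breakdown with singular repulsion and alignment]{Finite-time breakdown in 1D Euler equations with singular repulsion and alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that classical solutions of the pressureless Euler equations with a repulsive Riesz potential break down in finite time, for every smooth positive periodic density and every sufficiently amplified non-constant velocity profile. The result covers all orders $0<\beta<2$ between the Newtonian potential and a pressure, including those for which two particles can never collide. It survives strongly singular alignment of any order $\alpha<\beta/2$, although such alignment gives global regularity for all data when the potential is Newtonian. We also determine the lifespan to leading order. The proof rests on a substitute for finite speed of propagation which is valid for nonlocal forces.
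\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

This paper deals with the 1D pressureless Euler system with alignment and interaction forces on $\T=\R/\mathbb Z$,
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)=0,\\
&\pa_tu+u\pa_xu=\int_\T\psi(x-y)(u(y,t)-u(x,t))\rho(y,t)\,dy-\pa_xK\star\rho,
\end{aligned}
\end{equation}
with smooth data $(\rho_0,u_0)$, where $\rho_0>0$ has unit mass. It describes a large group of agents which align their velocities through the influence function $\psi$ and attract or repel each other through the potential $K$. The basic question is which forces prevent the formation of singularities.

For bounded $\psi$, Carrillo, Choi, Tadmor and Tan \cite{CCTT}, following \cite{ELT,TT}, found critical thresholds when $\pa_x^2K$ is bounded or is a Dirac mass. In particular, a sufficiently negative slope $\pa_xu_0$ leads to blow-up. Weakly singular $\psi$ are treated in \cite{Tan}; see \cite{CT} for breakdown in several dimensions and \cite{LT} for weak solutions. Strongly singular alignment, $\psi\sim|x|^{-1-\alpha}$ with $\alpha>0$, removes the supercritical region: all smooth data without vacuum give global solutions if $K=0$ \cite{DKRT,ST}. Kiselev and Tan \cite{KT} showed that this remains true for Newtonian potentials of either sign. In these models singularities are known only in the presence of vacuum \cite{TanV,AC}.

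Much less is known when the repulsion is more singular than Newtonian. The model case is the Riesz force $-\pa_x\Lambda^{\beta-2}\rho$, where $\Lambda=(-\Delta)^{1/2}$ and $0<\beta<2$. It interpolates between the Poisson force ($\beta=0$) and a quadratic pressure ($\beta=2$). For $\psi=0$ this is the repulsive Euler--Riesz system, which arises as a mean-field limit as long as its solution is regular \cite{Se}. Choi and Jeong \cite{CJ} proved local well-posedness, and obtained blow-up criteria for the system with an additional pressure. Global solutions are known for expanding data \cite{DD} and for small data with damping \cite{CJu}. To our knowledge, it has remained open whether the pressureless repulsive system can develop a singularity from a smooth positive density.

Neither of the two standard methods applies. The Riccati equation along characteristics used in \cite{CCTT} now contains $\Lambda^\beta\rho$ and does not close. The argument of Sideris \cite{Si} for the Euler equations with pressure needs finite speed of propagation. Moreover, for $\beta\ge1$ the potential is unbounded at the origin, so that compression is arrested before the density becomes singular, and the dispersion then competes with further steepening.

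We assume that $K$ and $\psi$ are even, periodic and smooth away from the integers, and that near $x=0$
\begin{equation}\label{H}
-\pa_xK=a_K\sgn(x)|x|^{-\beta}+\text{smooth},\qquad
\psi=a_\psi|x|^{-1-\alpha}+\text{smooth},
\end{equation}
with $a_K>0$ and $a_\psi\ge0$. No sign is imposed on the smooth parts, so $K$ may be attractive at long range. The choice $a_\psi=0$ covers smooth influence functions and $\psi=0$. A \emph{classical solution} on $[0,T]$ is a solution with $\rho>0$ and $\rho,u\in C([0,T];C^6(\T))$, the force being understood as a principal value.

\begin{theorem}\label{thm}
Consider the system \eqref{main}--\eqref{H} with
\[
0<\beta<2,\qquad -1<\alpha<\beta/2 .
\]
For every $M\ge1$ and $\eta\in(0,1)$ there is $\lambda_0$ with the following property. Let $\lambda:=\max(-\pa_xu_0)$, and suppose that
\begin{equation}\label{data}
\lambda\ge\lambda_0,\qquad \rho_0\ge 1/M,\qquad \|\rho_0\|_{C^9}\le M,\qquad \|\pa_xu_0\|_{C^9}\le M\lambda .
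\end{equation}
\begin{itemize}
\item {[Existence]}. There is a classical solution on $[0,(1-\eta)/\lambda]$.
\item {[Breakdown]}. There is no classical solution on $[0,(1+\eta)/\lambda]$.
\end{itemize}
\end{theorem}

Thus \eqref{data} is a supercritical region. It contains $(\rho_0,sU)$ for every smooth $\rho_0>0$, every smooth non-constant $U$ and all large $s$. Since $1/\lambda$ is the breaking time of the Burgers equation, the forces do not even delay the breakdown to leading order. We single out two cases.

\begin{corollary}[Euler--Riesz system]
For every $0<\beta<2$, the system
\[
\pa_t\rho+\pa_x(\rho u)=0,\qquad \pa_tu+u\pa_xu=-\pa_x\Lambda^{\beta-2}\rho
\]
has smooth data with $\rho_0>0$ that admit no global classical solution.
\end{corollary}

\begin{corollary}[Repulsion defeats singular alignment]
For $0<2\alpha<\beta<2$, the same is true after adding the alignment force $u\Lambda^\alpha\rho-\Lambda^\alpha(\rho u)$.
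\end{corollary}

Both follow from Theorem \ref{thm}, since the periodic kernels of these operators have the form \eqref{H}.

\begin{remark}
1. For planar data on $\T^d$ the multi-dimensional versions of these two systems reduce to the 1D ones. Hence breakdown occurs in every dimension, in any class where classical solutions are unique; see \cite{CJ} for $\psi=0$. This covers the super-Coulombic potentials $|x|^{-s}$, $d-2<s<d$, with $\beta=s-d+2$.

2. For $\alpha>0$, the linearization at a constant state has the dispersion relation $\omega^2+c_1|\xi|^\alpha\omega+c_2|\xi|^\beta=0$. The condition $\beta>2\alpha$ says that short waves oscillate and are not overdamped. By \cite{KT} some condition of this kind is needed. We do not decide the range $0<\beta\le2\alpha$, and we do not describe the singularity.
\end{remark}

The idea of the proof is the following. We select an interval of particles on which free streaming is regular, and protect it by two barriers which move inwards. Their speed is dictated by the mass piled up just outside. With this choice the solution between the barriers stays close to free streaming, whatever happens elsewhere (Section \ref{sec:ahead}). On the other hand, piled-up mass exerts a large stress, and stress produces momentum. Since trajectories cannot cross, this momentum is limited by the motion of the barrier itself, and it follows that the barriers hardly move (Section \ref{sec:speed}). Two protected intervals then pass through each other, which is impossible.

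The opposition between slow propagation and a momentum identity is borrowed from Sideris \cite{Si}. Our energy is a localized Lagrangian form of the hyperbolic structure observed in \cite{CJ}, and the velocity $w$ below is a primitive of the quantity $\pa_xu+\psi\star\rho$ of \cite{CCTT}. Wave breaking for scalar equations with weak dispersion has been proved by different methods \cite{Hur,OP}. The existence part of Theorem \ref{thm} is proved in Appendix \ref{app}.

\section{The system in mass coordinates}\label{sec:lag}

By Galilean invariance we may assume $\int u_0\,dx=0$. Let $X(m,t)$, $m\in\R$, be the characteristic issued from the point $X_0(m)$ defined by $\int_0^{X_0(m)}\rho_0\,dx=m$. For a classical solution
\[
J:=\pa X=1/\rho>0,\qquad X(m+1,t)=X(m,t)+1,\qquad \pa:=\pa_m .
\]
Set $\e=1/\lambda$. We multiply time by $\lambda$ and divide the velocity by $\lambda$. From now on $u(m,t)$ is the rescaled velocity of the particle $m$, and $u_0(m)$ is its initial value. Then $X_0-m$ and $u_0$ are bounded in $C^{10}$ in terms of $M$, and $\min(\pa u_0/\pa X_0)=-1$.

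Fix an even cutoff $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac14,\frac14]$, and put
\[
k(x)=a_K\sgn(x)|x|^{-\beta}\zeta(x),\qquad \phi(x)=a_\psi|x|^{-1-\alpha}\zeta(x).
\]
The kernels $-\pa_xK$ and $\psi$ differ from the periodizations of $k$ and $\phi$ by smooth functions $k_1$ and $\psi_1$. With $\Delta_zh(m)=h(m+z)-h(m)$, system \eqref{main} becomes
\begin{equation}\label{lag}
X_t=u,\qquad u_t=\e^2R+\e A+\e f,
\end{equation}
where
\begin{gather*}
R=-\,\mathrm{p.v.}\!\int_\R k(\Delta_zX)\,dz,\qquad A=\int_\R\phi(\Delta_zX)\Delta_zu\,dz,\\
f=\int_0^1\big[\psi_1(\Delta_zX)\Delta_zu-\e k_1(\Delta_zX)\big]dz .
\end{gather*}
We fix exponents $\ba$ and $\gamma$ with
\[
\max\{\alpha,0\}<\ba<\gamma<\beta/2,\qquad \gamma>\beta-1,
\]
which is possible under our assumptions, and set
\begin{equation}\label{exps}
p=\frac{2\gamma}\beta\in(0,1),\qquad \kappa=\frac{1-p}4,\qquad
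\theta=\min\Big\{1+\gamma-\beta,\frac{\gamma-\ba}2\Big\}\in\big(0,\tfrac12\big).
\end{equation}

\subsection{Two identities}
Consider a classical solution on $[0,T]$, with $\e\le1$. The potential $\int_{|x|}^\infty k$ is nonnegative and integrable, and $|f|\le C(1+|u|+\|u\|_{L^1(0,1)})$. The energy identity and Gronwall's lemma therefore give
\begin{equation}\label{energy}
\sup_{t\le T}\|u(t)\|_{L^2(0,1)}+\int_0^T\cD\,dt\le C,\qquad
\cD(t):=\e\int_0^1\!\!\int_\R\phi(\Delta_zX)|\Delta_zu|^2dz\,dm .
\end{equation}
In particular $f=f_0(X,t)+f_1(X,t)u$, where $f_0,f_1$ and their $x$-derivatives are bounded independently of $\e$.

Next, let $\Psi(x)=\sgn(x)\int_{|x|}^\infty\phi$, so that $|\Psi(x)|\le C|x|^{-\ba}$, and let $G=-\int\Psi(\Delta_zX)\,dz$. Then $G_t=A$, and hence
\begin{equation}\label{w}
w:=u-\e G\quad\text{satisfies}\quad w_t=\e^2R+\e f .
\end{equation}

\subsection{Free streaming and the proof of breakdown}
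Let $X^0=X_0+tu_0$ and $J^0=\pa X^0$. The following proposition is the heart of the paper. Note that it makes no assumption on the free flow outside a small interval.

\begin{proposition}\label{prop}
Let $T>0$, $j_0>0$, $r_0\in(0,\frac14]$, and suppose that $J^0\ge2j_0$ on $[m_*-r_0,m_*+r_0]\times[0,T]$. There are $\e_0,C>0$, depending only on $T,j_0,r_0,M$ and the kernels, such that for $\e\le\e_0$ every classical solution on $[0,T]$ satisfies
\[
|X(m_*,T)-X^0(m_*,T)|\le C\e^\kappa .
\]
\end{proposition}

\begin{proof}[Proof of breakdown in Theorem \ref{thm}]
Suppose that there is a sequence of data satisfying \eqref{data}, with $\e\to0$, which have classical solutions up to the rescaled time $T=1+\eta$. Along a subsequence, $X_0$ and $u_0$ converge in $C^2$. The limit $h$ of $X^0(\cdot,T)$ has a negative derivative somewhere, so $h(a)>h(b)$ for some $a<b$.

By Sard's theorem, $h$ has regular values $y_1>y_2$ in $(h(b),h(a))$. Let $m_1$ be the smallest solution of $h=y_1$ and $m_2$ the largest solution of $h=y_2$. Since $h(m)-m$ is periodic, $m_1<a<b<m_2$ and $\pa h(m_i)>0$. As $J^0$ is affine in $t$, Proposition \ref{prop} applies at $m_1$ and $m_2$, with $j_0$ and $r_0$ uniform along the subsequence. Hence $X(m_1,T)\to y_1$ and $X(m_2,T)\to y_2<y_1$. This contradicts $J>0$.
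\end{proof}

In Sections \ref{sec:ahead} and \ref{sec:speed} we prove Proposition \ref{prop}. We shift the labels so that $m_*=0$. Constants denoted by $C$ have the dependence stated in the proposition.

\section{Regularity between two moving barriers}\label{sec:ahead}

\subsection{The barriers}
The barriers are the labels $\pm r(t)$. The widths of the layers of mass $\mu$ just outside them are
\[
W_+(\mu,t)=X(r+\mu,t)-X(r,t),\qquad W_-(\mu,t)=X(-r,t)-X(-r-\mu,t).
\]
We measure the concentration of mass there by
\[
\cN=\cN_++\cN_-,\qquad \cN_\pm=\sup_{0<\mu\le1}\frac{\mu}{W_\pm(\mu,t)^\gamma}\ge1 .
\]
Let $r$ solve
\begin{equation}\label{barrier}
r(0)=r_0,\qquad -\dot r=c(t):=c_0+\e^{p+\kappa}\cN+\e^\kappa\cD,\qquad c_0=\frac{r_0}{4T}.
\end{equation}
Since $\gamma<1$ and the solution is classical, the right side is bounded and continuous in $(t,r)$, so $r$ exists. Let $T_1$ be the first time at which $r=r_0/2$, or $T_1=T$ if there is no such time. By \eqref{exps},
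\begin{equation}\label{absorb}
\e\cN\le\e^{3\kappa}c,\qquad (\e\cN\cD)^{1/2}\le\e^\kappa c,\qquad \e^{1-p}\le C\e^\kappa c .
\end{equation}

For $m\in I(t):=(-r(t),r(t))$, let $D=D(m,t)=r(t)-|m|$. Since $D_t=-c$,
\begin{equation}\label{timeint}
\int_0^tc\,D^{\theta-1}dt'\le C,\qquad \int_0^tc\,D^{-s}dt'\le C_sD(m,t)^{1-s}\quad(s>1).
\end{equation}
The same bounds hold without the factor $c$, because $c\ge c_0$.

Fix $\sigma\in(0,\frac1{20}]$ with $3\sigma(j_0+\sup J^0)\le\frac14$. Let $B=B(m,t)$ be the interval with center $m$ and radius $\sigma D$, and let $nB$ be its concentric dilates. We write
\[
Y=X-X^0,\qquad V=u-u_0,\qquad Z=\pa^4Y,\qquad v=\pa^4V=Z_t,
\]
and $[Z]_B^2=\iint_{B\times B}|Z(m_1)-Z(m_2)|^2|m_1-m_2|^{-1-\beta}dm_1dm_2$. The quantity to be controlled is
\[
\mathcal Q(t)=\sup_{m\in I(t)}\Big\{|V(m,t)|+D^{7/2-\theta}\big(\|v\|_{L^2(B)}+\e[Z]_B\big)\Big\}.
\]
It is continuous on $[0,T_1]$, and $\mathcal Q(0)=0$.

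\begin{lemma}\label{lem:cons}
There is $\delta>0$, independent of $\e$, such that if $\mathcal Q\le\delta$ on $[0,t_*]$, then for $t\le t_*$ and $m\in I(t)$,
\begin{gather}
j_0\le J\le j_0+\sup J^0,\qquad |u|\le C,\label{Jb}\\
|\pa^jX|\le CD^{1-j},\qquad |\pa^ju|\le CD^{\theta-j}\qquad(j=1,2,3),\label{low}\\
\|Z\|_{L^2(5B)}\le CD^{\theta-5/2},\qquad \|v\|_{L^2(5B)}\le CD^{\theta-7/2},\label{top}\\
\|\Delta_zZ\|_{L^2(2B)}\le C\e^{-p}|z|^\gamma D^{\theta-7/2}\qquad(|z|\le3\sigma D).\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
At $m=0$ we have $D\ge r_0/2$, so interpolation gives $|\pa^jV(0,t)|\le C\delta$ for $j\le3$. Integrate $v$ from $0$ to $m$ along a chain of intervals $B$ on which $D$ decreases geometrically. This gives $|\pa^3V|\le C\delta D^{\theta-3}$, and further integrations in $m$ give $|\pa^jV|\le C\delta D^{\theta-j}$ for $j=1,2$.

Now integrate in time, using \eqref{timeint} and the fact that $B(m,t)$ shrinks. We obtain
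\[
|\pa Y|\le C\delta,\qquad |\pa^jY|\le C\delta D^{\theta+1-j}\ \ (j=2,3),\qquad \|Z\|_{L^2(B)}\le C\delta D^{\theta-5/2}.
\]
Choose $\delta\le1$ so that $|\pa Y|\le j_0$. Then \eqref{Jb} and \eqref{low} hold.

The interval $5B$ is covered by a bounded number of intervals $B(m',t)$ of comparable size, in such a way that any two points at distance at most $\sigma D/4$ lie in one of them. This gives \eqref{top}, and also
\[
[Z]_{5B}\le C\e^{-1}D^{\theta-7/2}+CD^{-\beta/2}\|Z\|_{L^2(5B)}\le C\e^{-1}D^{\theta-7/2}.
\]
Averaging the identity $\Delta_zZ=\Delta_hZ+(\Delta_{z-h}Z)(\cdot+h)$ over $h$ between $0$ and $z$, we find $\|\Delta_zZ\|_{L^2(2B)}\le C|z|^{\beta/2}[Z]_{5B}$. The geometric mean of this bound and \eqref{top}, with weights $p$ and $1-p$, is \eqref{shift}.
\end{proof}

\subsection{The forces}
Set
\[
\sa(m,z)=-k'(\Delta_zX),\qquad \sfb(m,z)=\phi(\Delta_zX).
\]
Both are invariant under $(m,z)\mapsto(m+z,-z)$.

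\begin{lemma}\label{lem:force}
Assume $\mathcal Q\le\delta$ on $[0,t_*]$. Fix $t\le t_*$ and $m_0\in I(t)$, and let $D=D(m_0,t)$, $B=B(m_0,t)$. Let $\vartheta(z)$ be an even cutoff at scale $D$, equal to $1$ for $|z|\le2\sigma D$ and to $0$ for $|z|\ge3\sigma D$. Then on $2B$,
\begin{gather}
\e^2|R|+\e|A|+\e|f|\le C\e^\kappa c\,D^{\theta-1},\label{f0}\\
v_t=\mathrm{p.v.}\!\int\vartheta\,\big(\e^2\sa\,\Delta_zZ+\e\,\sfb\,\Delta_zv\big)dz+g,\qquad
\|g\|_{L^2(2B)}\le C\e^\kappa c\,D^{\theta-9/2}.\label{f4}
\end{gather}
\end{lemma}

\begin{proof}
All $L^2$ norms are over $2B$ unless indicated. By Lemma \ref{lem:cons}, $|f|\le C$ and $\|\pa^4f\|_{L^2}\le CD^{-7/2}$, which is enough for this term. We split $R$ and $A$ by $1=\vartheta+(1-\vartheta)$. In the near parts we differentiate at fixed $z$, and in the far parts at fixed $m'=m+z$.

Write $\bar h=\int_0^1h(m+sz)\,ds$, so that $\Delta_zX=z\bar J$. On the support of $\vartheta$ we have $|\Delta_zX|\le\frac14$, so the kernels are pure powers there.

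$\diamond$ \emph{Near repulsion.} The integrand is $-a_K\vartheta\sgn(z)|z|^{-\beta}\bar J^{-\beta}$. By oddness we may subtract $J^{-\beta}$ from $\bar J^{-\beta}$. The difference is at most $C|z|/D$, so the integral is at most $CD^{1-\beta}\le CD^{\theta-1}$.

For the fourth derivative, write
\[
\pa^4(\bar J^{-\beta})=-\beta\bar J^{-\beta-1}\,\frac{\Delta_zZ}{z}+\Theta_z .
\]
The first term produces $\sa\Delta_zZ$. The remainder $\Theta_z$ is a linear combination of $\bar J^{-\beta-1}\overline{\pa^5X^0}$ and of products $\bar J^{-\beta-n}\prod_{i\le n}\overline{\pa^{j_i}J}$, with $1\le j_i\le3$ and $\sum j_i=4$. By Lemma \ref{lem:cons},
\begin{gather*}
|\pa^jJ|\le CD^{-j}\ \text{ on }5B,\qquad \|\Delta_h\pa^jJ\|_{L^2}\le C|h|D^{-j-1/2}\qquad(j\le2),\\
\|\pa^3J\|_{L^2(5B)}\le CD^{-5/2}.
\end{gather*}
The factor $\pa^3J=Z+\pa^4X^0$ occurs only in $\bar J^{-\beta-2}\,\overline{\pa J}\;\overline{\pa^3J}$, and its increments are controlled by \eqref{shift}. Hence
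\[
\|\Theta_z-\Theta_0\|_{L^2}\le C|z|D^{-9/2}+C\e^{-p}|z|^\gamma D^{\theta-9/2}.
\]
We may again subtract $\Theta_0$ under the integral. Since $\gamma>\beta-1$ and $\theta\le2-\beta$, the contribution to $g$ has norm at most $C\e^{2-p}D^{\theta-9/2}$.

$\diamond$ \emph{Near alignment.} The integrand is $a_\psi\vartheta\sgn(z)|z|^{-\alpha}\,\bar J^{-1-\alpha}\,\overline{\pa u}$. As $\alpha<1$, the integral is at most $CD^{\theta-1}$. In $\pa^4(\bar J^{-1-\alpha}\overline{\pa u})$, the term $\bar J^{-1-\alpha}\Delta_zv/z$ produces $\sfb\Delta_zv$. By \eqref{shift}, the term $\bar J^{-2-\alpha}\,\overline{\pa u}\,\Delta_zZ/z$ has norm at most $C\e^{-p}|z|^{\gamma-1}D^{2\theta-9/2}$. All other terms have norm at most $CD^{\theta-9/2}$, by \eqref{low} and \eqref{top}. Since $\gamma>\alpha$, the contribution to $g$ is at most $C\e^{1-p}D^{\theta-9/2}$.

$\diamond$ \emph{Far repulsion.} For $m\in I(t)$ and $x\le\frac12$, the labels $m'$ with $|X(m')-X(m)|\le x$ have measure at most $C\cN x^\gamma$. For those in $I(t)$ this follows from \eqref{Jb}. The others are within distance $x$ of a barrier, and we use the definition of $\cN$.

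For $m\in2B$, put $\xi=|X(m')-X(m)|$. If $|m'-m|\ge\sigma D$, then $\xi\ge\sigma j_0D$ by monotonicity. A dyadic decomposition gives
\begin{equation}\label{far}
\int_{|m'-m|\ge\sigma D,\ \xi\le1/2}\xi^{-s}\,dm'\le C\cN D^{\gamma-s}\qquad(s>\gamma).
\end{equation}
Thus the far part of $R$ is at most $C\cN D^{\gamma-\beta}$. Four derivatives multiply the bound for the integrand by at most $C(D^{-4}+D^{-1}|\pa^4X(m)|)$, a function of $L^2$ norm at most $CD^{-7/2}$. Since $\gamma-\beta\ge\theta-1$, the required bounds follow from \eqref{absorb}.

$\diamond$ \emph{Far alignment.} The terms of the fourth derivative in which $u(m)$ is differentiated have norm at most $C\cN D^{\gamma-1-\ba}D^{\theta-7/2}$, by \eqref{far}, which suffices. The remaining terms have norm at most $CD^{-7/2}\sup_{2B}\mathcal I$, and the far part of $A$ itself is at most $\mathcal I$, where
\[
\mathcal I(m)=a_\psi\int_{|m'-m|\ge2\sigma D,\ \xi\le1/2}\xi^{-1-\alpha}|u(m')-u(m)|\,dm' .
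\]
We have no pointwise bound on $u(m')$, and use the dissipation instead. If $|n-m|\le\sigma D$, then $|u(n)-u(m)|\le CD^\theta$, and $|X(m')-X(n)|$ is comparable to $\xi$. Hence $a_\psi\xi^{-1-\alpha}\le C\phi(X(m')-X(n))+C$. Insert $u(n)$, average over $n$, and use the Cauchy--Schwarz inequality, \eqref{far} and \eqref{energy}. This gives
\[
\mathcal I\le C+C\cN D^{\gamma-1-\ba+\theta}+C\big(\cN D^{\gamma-1-\ba}\big)^{1/2}\Big(\frac{\cD}{\e D}\Big)^{1/2}.
\]
By \eqref{absorb} and $\theta\le(\gamma-\ba)/2$, we conclude that $\e\mathcal I\le C\e^\kappa c\,D^{\theta-1}$.
\end{proof}

\subsection{The local energy estimate}

\begin{proposition}\label{prop:ahead}
For small $\e$ we have $\mathcal Q\le C\e^\kappa$ on $[0,T_1]$. Moreover, \eqref{Jb} holds and $|w|\le C$ on $I(t)$, for all $t\le T_1$.
\end{proposition}

\begin{proof}
Assume $\mathcal Q\le\delta$ on $[0,t_*]$, and fix $m_0\in I(t_*)$. By \eqref{f0} and \eqref{timeint}, $|V(m_0,t_*)|\le C\e^\kappa$. In the same way, \eqref{w} gives $|w(m_0,t_*)|\le C$.

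Put $D=D(m_0,t)$, $d=D(m_0,t_*)\le D$ and $\ell=2\sigma d$. Let $\chi$ be a time-independent cutoff which equals $1$ on $B(m_0,t_*)$, is supported in $2B(m_0,t_*)$, and satisfies $|\pa\chi|\le C/d$. Writing $h^z=h(\cdot+z)$, define
\[
E(t)=\frac12\int\chi^2v^2\,dm+\frac{\e^2}4\iint_{|z|\le\ell}\chi\chi^z\,\sa\,(\Delta_zZ)^2\,dz\,dm .
\]
In this range $\sa$ is comparable to $|z|^{-1-\beta}$, and $|\sa_t|\le CD^{\theta-1}\sa$ by \eqref{low}. Using the symmetry of $\sa$,
\[
\dot E\le\int\chi^2v\,v_t\,dm-\e^2\iint_{|z|\le\ell}\chi\chi^z\,\sa\,v\,\Delta_zZ\,dz\,dm+CD^{\theta-1}E .
\]
Insert \eqref{f4}, and consider first the range $|z|\le\ell$, where $\vartheta=1$. The two terms containing $\Delta_zZ$ combine into
\[
-\e^2\iint_{|z|\le\ell}\chi v\,\sa\,\Delta_z\chi\,\Delta_zZ\le C\e^{2-p}d^{-1}D^{\theta-7/2}\sqrt E,
\]
by \eqref{shift} and $\gamma>\beta-1$. Since $\chi\Delta_zv=\Delta_z(\chi v)-v^z\Delta_z\chi$, the alignment term equals
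\[
-\frac\e2\iint_{|z|\le\ell}\sfb\,\big(\Delta_z(\chi v)\big)^2-\e\iint_{|z|\le\ell}\chi v\,\sfb\,v^z\Delta_z\chi\le C\e\,d^{-1}D^{\theta-7/2}\sqrt E .
\]
By \eqref{top}, the range $\ell\le|z|\le3\sigma D$ contributes at most
\[
C\big(\e^2d^{-\beta}D^{\theta-5/2}+\e\,d^{-\ba}D^{\theta-7/2}\big)\sqrt E .
\]
Altogether,
\[
\dot E\le CD^{\theta-1}E+C\e^\kappa c\,\big(D^{\theta-9/2}+d^{-1}D^{\theta-7/2}+d^{-2}D^{\theta-5/2}\big)\sqrt E .
\]
As $E(0)=0$, Gronwall's lemma and \eqref{timeint} give $\sqrt{E(t_*)}\le C\e^\kappa d^{\theta-7/2}$. Hence $\mathcal Q(t_*)\le C\e^\kappa$, which is at most $\delta/2$ for small $\e$. The proposition follows from the continuity of $\mathcal Q$.
\end{proof}

\section{The speed of the barriers}\label{sec:speed}

It remains to show that the barriers do not meet.

\begin{proposition}\label{prop:speed}
For small $\e$, $\ \int_0^{T_1}\cN\,dt\le C\e^{-p}$.
\end{proposition}

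\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{barrier}, \eqref{energy} and Proposition \ref{prop:speed},
\[
r_0-r(T_1)\le r_0/4+C\e^\kappa<r_0/2
\]
for small $\e$. Thus $T_1=T$, and the label $0$ stays in $I(t)$. Proposition \ref{prop:ahead} gives $|Y(0,T)|\le CT\e^\kappa$.
\end{proof}

By reflection, it is enough to prove Proposition \ref{prop:speed} for $\cN_-$. We denote the left barrier by $b(t)=-r(t)$. Then $\dot b\ge c_0$ and $-r_0\le b\le-r_0/2$ on $[0,T_1]$.

\subsection{Stress and momentum}
For labels $m<n$ and $h\in\{k,\Psi\}$, define the nonnegative quantities
\begin{align*}
P_h&=\int_{-\infty}^m\!\int_m^nh\big(X(m_2)-X(m_1)\big)\,dm_2\,dm_1,\\
Q_h&=\int_m^n\!\int_n^\infty h\big(X(m_2)-X(m_1)\big)\,dm_2\,dm_1 .
\end{align*}
The stress $\e^2P_k$ is the push which the block $(m,n)$ receives from the left. Since interactions within the block cancel,
\begin{equation}\label{block}
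\int_m^nR=P_k-Q_k,\qquad \int_m^nG=P_\Psi-Q_\Psi .
\end{equation}

\begin{lemma}\label{lem:mom}
Let $0\le t'\le t\le T_1$ and $m<n\le0$. Suppose that $n-m\le\min\{1,\,C_0(n-b(t))\}$, and that $|w(\cdot,t')|\le C_0$ on $(m,n)$. Then, with $C$ depending also on $C_0$,
\[
\int_m^nu(\cdot,t)\ge\int_{t'}^t\e^2P_k\,ds-C(t-t')-C(n-m).
\]
\end{lemma}

\begin{proof}
At every time $s\le t$ we have $J\ge j_0$ on $(b(s),r(s))$. Hence, for $m<m_1<n<m_2<r(s)$,
\[
X(m_2)-X(m_1)\ge j_0(m_2-n)+j_0\min\{n-m_1,\,n-b(s)\}\ge(m_2-m_1)/C .
\]
If $m_2\ge r(s)$, the distance is at least $j_0r_0/2$, and the labels $m_2$ within the range of the kernel have mass at most one. Since $\beta<2$ and $\ba<1$, it follows that $Q_k\le C$ and $Q_\Psi\le C(n-m)$. Also $\int_m^n|f|\le C$ by \eqref{energy}. Now \eqref{w} and \eqref{block} give
\[
\frac d{ds}\int_m^nw\ge\e^2P_k-C,\qquad \int_m^nu\ge\int_m^nw-C(n-m).\qedhere
\]
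\end{proof}

The next lemma bounds the square root of the stress in a layer of mass $\mu$ which travels with the barrier. The point is that the bound is almost independent of $\mu$.

\begin{lemma}\label{lem:stress}
For $0<\mu\le\frac12$, let $s_\mu(t)=\e\mu\,W_-(\mu,t)^{-\beta/2}$. Then
\[
\int_0^{T_1}s_\mu\,dt\le C\log(1/\mu).
\]
\end{lemma}

\begin{proof}
Let $h=\mu/3$. Divide $[0,T_1]$ into steps $[t_j,t_{j+1}]$, $j\ge0$, with $b(t_j)=b(0)+jh$; the last step ends at $T_1$ and may be incomplete. There are at most $C/h$ steps, and their lengths satisfy $\tau_j\le h/c_0$. Put $m_j=b(t_j)-h$ and
\[
S_j(t)=\e^2\int_{m_j-h}^{m_j}\!\int_{m_j}^{m_j+h}k\big(X(m'')-X(m')\big)\,dm''\,dm',\qquad \Pi_j=\int_{t_j}^{t_{j+1}}S_j\,dt .
\]
During step $j$, both blocks lie in $[b(t)-\mu,b(t)]$. So either $W_->\frac14$, or $S_j\ge a_K\e^2h^2W_-^{-\beta}$. In both cases $s_\mu\le C+C\sqrt{S_j}$, and therefore
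\begin{equation}\label{sum}
\int_0^{T_1}s_\mu\,dt\le C+C\sum_j\sqrt{\tau_j\Pi_j}.
\end{equation}
Note that $S_j\le\e^2P_k$ whenever $m=m_j$ and $n\ge m_j+h$.

$\diamond$ \emph{A rough bound.} Apply Lemma \ref{lem:mom} with $m=m_j$, $n=0$, $t'=0$ and $t=t_{j+1}$. Together with \eqref{energy}, it gives
\begin{equation}\label{rough}
\Pi_j\le C .
\end{equation}

$\diamond$ \emph{A bound by the motion of the barrier.} Suppose that $t'':=t_{j+1}+\tau_j\le T_1$, and let
\[
L_j=b(t'')-m_j=2h+b(t_{j+1}+\tau_j)-b(t_{j+1}).
\]
We claim that
\begin{equation}\label{fine}
\sqrt{\tau_j\Pi_j}\le CL_j .
\end{equation}
If $L_j>r_0/2$, this follows from \eqref{rough}. Otherwise take $m=m_j$ and $n=b(t'')+L_j\le0$, so that $n-m=2L_j$. Let $t'=t_{j-1}$ if $j\ge1$, and $t'=0$ if $j=0$. Then $t''-t'\le L_j/c_0$. At time $t'$ we have $|w|+J\le C$ on $(m,n)$: for $j\ge1$ this interval lies in $I(t')$, and for $j=0$ we use the initial data. Lemma \ref{lem:mom} now gives
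\[
\int_m^nu(\cdot,t)\ge\int_{t'}^tS_j\,ds-CL_j\qquad\text{for }t'\le t\le t''.
\]
The integral on the right is nonnegative, and is at least $\Pi_j$ for $t\ge t_{j+1}$. Integrating in time,
\[
\tau_j\Pi_j-CL_j^2\le\int_m^n\big(X(\cdot,t'')-X(\cdot,t')\big)\le2L_j\big(X(n,t'')-X(m,t')\big).
\]
The last inequality holds because no particle of the block can overtake the particle $n$. That particle lies in $I(t)$ for all $t\le t''$, so its velocity is bounded. Hence
\[
X(n,t'')-X(m,t')\le C(t''-t')+C(n-m)\le CL_j,
\]
which proves \eqref{fine}.

$\diamond$ \emph{Summation.} We distinguish three kinds of steps in \eqref{sum}.
\begin{itemize}
\item The steps with $t_{j+1}+\tau_j>T_1$ have total length at most $2h/c_0$. By \eqref{rough} and the Cauchy--Schwarz inequality, they contribute at most $C(h^{-1}\cdot h)^{1/2}=C$.
\item By \eqref{rough}, the steps with $\tau_j\le h^2$ contribute at most $Ch^{-1}\cdot h=C$.
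\item The remaining steps satisfy $h^2<\tau_j\le h/c_0$, and fall into $O(\log(1/h))$ classes of the form $\tau<\tau_j\le2\tau$. Within a class the times $t_{j+1}$ are $\tau$-separated, so the intervals $[t_{j+1},t_{j+1}+\tau_j]$ have bounded overlap. By \eqref{fine}, the class contributes at most
\[
C\sum L_j\le Ch^{-1}\cdot h+C\big(b(T_1)-b(0)\big)\le C .
\]
\end{itemize}
This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:speed}}
Since $W_-$ is increasing in $\mu$, we have $\cN_-\le2\sum\mu W_-(\mu,t)^{-\gamma}$, the sum being over $\mu=2^{-i}$, $i\ge1$. Recalling that $p=2\gamma/\beta<1$,
\[
\mu W_-^{-\gamma}=\e^{-p}\mu^{1-p}s_\mu^p\le\e^{-p}\mu^{1-p}(1+s_\mu).
\]
By Lemma \ref{lem:stress},
\[
\int_0^{T_1}\cN_-\,dt\le C\e^{-p}\sum_{i\ge1}i\,2^{-i(1-p)}\le C\e^{-p}.
\]
This proves Proposition \ref{prop:speed}, and completes the proof of breakdown. \qed

\begin{remark}
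Lemma \ref{lem:stress} says, in an averaged sense, that the mass within distance $x$ of a barrier is at most of order $\e^{-1}x^{\beta/2}$. Such a layer changes the velocity of nearby particles by $O(x^{1-\beta/2})$ through repulsion and by $O(x^{\beta/2-\alpha})$ through alignment. These are summable over dyadic $x$ exactly when $\beta<2$ and $2\alpha<\beta$, which are the hypotheses of Theorem \ref{thm}.
\end{remark}

\appendix
\section{Existence up to the crossing time}\label{app}

We prove the first part of Theorem \ref{thm}. Let $T=1-\eta$. Then $J^0\ge2j_0:=\eta/M$ on $\R\times[0,T]$, and no barriers are needed.

For $\nu>0$, omit the range $|z|<\nu$ from the integrals $R$ and $A$. Then \eqref{lag} is a locally Lipschitz ODE for $(Y,V)\in H^8(\T)^2$ on the open set where $J>j_0$. Fix an even cutoff $\vartheta(z)$, equal to $1$ near $0$, whose support is so small that $|\Delta_zX|\le\frac14$ on it whenever $|\pa Y|\le j_0$. With $Z=\pa^8Y$ and $v=\pa^8V$, set
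\[
E=\|Y\|_{H^8}^2+\|V\|_{L^2}^2+\|v\|_{L^2}^2+\frac{\e^2}2\int_0^1\!\!\int_{|z|\ge\nu}\vartheta\,\sa\,(\Delta_zZ)^2dz\,dm .
\]
Suppose $E\le\delta^2$, with $\delta$ so small that $|\pa Y|\le j_0/2$. For $|h|\le|z|$ and $|z|\ge\nu$, we have
\[
\|\Delta_hZ\|_{L^2}\le C\min\{1,\e^{-1}|z|^{\beta/2}\}\le C\e^{-p}|z|^\gamma .
\]
To see this for small $z$, average $\Delta_hZ=\Delta_{s+h}Z-(\Delta_sZ)(\cdot+h)$ over $2|z|\le s\le3|z|$. For other $z$ the bound $\|Z\|_{L^2}\le\delta$ suffices.

The near-field expansions in Lemma \ref{lem:force} now apply with eight derivatives in place of four and with $D=1$. The far parts and $f$ are bounded in $H^8$. Hence $\|V_t\|_{L^2}\le C\e$ and
\[
v_t=\int_{|z|\ge\nu}\vartheta\,\big(\e^2\sa\,\Delta_zZ+\e\,\sfb\,\Delta_zv\big)dz+g,\qquad \|g\|_{L^2}\le C\e^{1-p},
\]
uniformly in $\nu$. In $\dot E$, the terms containing $\sa\,v\,\Delta_zZ$ cancel, the term containing $\sfb$ is nonpositive, and $|\sa_t|\le C\sa$. Thus
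\[
\dot E\le CE+C\e^{1-p}\sqrt E,\qquad E(0)=0 .
\]
For small $\e$ it follows that $\sqrt E\le C\e^{1-p}\le\delta/2$, so the truncated solutions exist on $[0,T]$. They are bounded in $H^8$ and uniformly Lipschitz in time with values in $L^2$. A subsequence therefore converges in $C([0,T];C^7)$ as $\nu\to0$. The limit solves \eqref{lag} and has $J\ge j_0$, so it defines a classical solution of \eqref{main}. \qed

\end{document}
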